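\documentclass[12pt]{amsart}
\usepackage[a4paper, total={156mm, 224mm}, centering]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bz}{\mathbf{z}}

\title[$13$ unknowns: a short proof]{$13$ unknowns over quadratic integer rings:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
G.-R.~Zhang showed that, over the ring of integers of any quadratic field, solvability of integer polynomial equations in $13$ unknowns is undecidable, even when the degree is bounded by an absolute constant. We give a short proof, with one construction for both real and imaginary fields. Like Zhang, we start from Sun's $10$-unknown theorem over $\Z$ and add $3$ unknowns.

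The tuple whose integrality is to be tested is written as the string of digits of a Pell quotient, in a base already known to be a rational integer. This removes the two packing theorems, the two separate integrality tests and the fourth-order congruence from the original argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
For a number field $K$ with ring of integers $\sO_K$, Hilbert's tenth problem is the problem of deciding whether a given polynomial has a zero in $\sO_K$. Denef \cite{Denef75} showed that no algorithm does this when $K$ is quadratic. The same is now known for all $K$, by work of Koymans--Pagano \cite{KP26} and of Alp\"oge--Bhargava--Ho--Shnidman \cite{ABHS26}.

For quadratic fields, several recent papers bound the number of unknowns needed. Over $\Z[i]$, Matiyasevich--Sun \cite{MS27} reached $20$ and Ding--Li \cite{DingLi26} reached $18$. Sun \cite{Sun26a} obtained $16$ for all imaginary fields and $15$ for all real fields. Zhang \cite[Theorem~1.1]{Zhang26} then proved the following theorem, of which we give a simpler proof.

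\begin{theorem}[Zhang]\label{thm:main}
There is an absolute constant $D_0$ with the following property. If $K$ is any quadratic field, then no algorithm decides which polynomials $P\in\Z[Z_1,\ldots,Z_{13}]$ of total degree at most $D_0$ have a zero in $\sO_K^{13}$.
\end{theorem}

\subsection{Transfer with $3$ unknowns}
Along the way we reprove the two transfer theorems \cite[Theorems~1.2 and~1.3]{Zhang26}, adding a degree bound to the first. We take $\deg 0=0$.

\begin{theorem}[Integer tuples]\label{thm:tuple}
Let $K$ be a quadratic field, $n\geq0$, $\bX=(X_1,\ldots,X_n)$ and $R\in\Z[\bX]$. One can effectively construct $\Phi\in\Z[\bX,U,V,J]$ such that, for all $\ba\in\sO_K^n$,
\[
\Phi(\ba,U,V,J)\text{ has a zero in }\sO_K^3
\quad\Longleftrightarrow\quad
\ba\in\Z^n\text{ and }R(\ba)\neq0.
\]
Moreover, $\deg\Phi\leq(16n+28)(2n+1+\deg R)+4$.
\end{theorem}

\begin{theorem}[Finite systems]\label{thm:system}
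Let $K$ be a quadratic field, let $\bX=(X_1,\ldots,X_r)$ and $\bZ=(Z_1,\ldots,Z_\ell)$, and let $P_1,\ldots,P_s,R_1,\ldots,R_t\in\Z[\bX,\bZ]$. One can effectively construct $H\in\Z[\bX,\bZ,U,V,J]$ such that the following are equivalent for all $\ba\in\sO_K^r$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $H(\ba,\bZ,U,V,J)$ has a zero in $\sO_K^{\ell+3}$;
\item $\ba\in\Z^r$, and for some $\bz\in\Z^\ell$ every $P_i(\ba,\bz)$ is zero and no $R_i(\ba,\bz)$ is zero.
\end{enumerate}
\end{theorem}

The proofs in \cite{Sun26a,Zhang26} begin by packing the tuple into one or two elements of $\sO_K$. The base of the packing is a polynomial in the tuple, so it is not known in advance to be rational. Recovering the tuple therefore takes a packing theorem, namely \cite[Theorem~1.2]{MS27} for imaginary fields and \cite[Theorem~3.1]{Sun26a} for real fields. Zhang then applies a different integrality test in each case \cite[Propositions~3.3 and~3.7]{Zhang26}, and uses a fourth-order Pell congruence \cite[Proposition~2.4]{Zhang26} to express nonvanishing.

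We pack afterwards instead. A first Pell equation produces a large rational integer $y$, and a second one forces
\[
1+a_1y^2+a_2y^4+\cdots+a_ny^{2n}+mv\in\Q,
\]
where $m$ is a still larger rational integer. Since the base is rational, comparing digits with the conjugate expression gives $a_i\in\Z$. For integer tuples, the second equation has to be solvable, and the classical congruence for Pell quotients at $y$ only works modulo $y^2$. So we take for $m$ the value at $y$ of a fixed Pell multiplication polynomial, and use the congruence at $m$. This costs no unknown, and the modulus $m^2$ has room for all $n$ digits and for the residue of $v$. Finally, a single identity (Lemma~\ref{lem:rigid}) shows that our Pell equation has only rational solutions in $\sO_K$, whether $K$ is real or imaginary.

The surrounding framework comes from earlier work. Testing integrality with two Pell solutions, a congruence and a bound on conjugates is the method of Denef \cite{Denef75} and Denef--Lipshitz \cite{DenefLipshitz78}. From Zhang we take the pattern of two square conditions and one divisibility, and the idea of letting $v$ also witness nonvanishing. A two-digit expression $z_1+yz_2$ already occurs in \cite[Proposition~3.3]{Zhang26}, and Sun \cite[Theorem~4.1]{Sun26b} also prescribes the residue of a witness by shifting a Lucas index. Further attributions accompany the lemmas, all of which are proved here.

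\medskip

Apart from textbook facts, we quote only the following theorem \cite[Theorem~1.1(ii)]{Sun21}. It is also the starting point of \cite{MS27,DingLi26,Sun26a,Zhang26}.

\begin{theorem}[Sun]\label{thm:Sun}
If $\sA\subseteq\Z_{\geq0}$ is recursively enumerable, then there is a polynomial $Q_\sA\in\Z[T,Z_1,\ldots,Z_{10}]$ such that an integer $a\geq0$ lies in $\sA$ exactly when $Q_\sA(a,\bz)=0$ for some $\bz\in\Z^{10}$ with $z_{10}\neq0$.
\end{theorem}

\subsection{Fewer unknowns}
Stronger inputs over $\Z$ have appeared since \cite{Zhang26}. The preprint \cite{Sun26b} has $9$ integer unknowns, and a representation with $5$, due to Sun and Xie, is reported in \cite[\S~1]{Sun26c}. Granting these, Theorem~\ref{thm:system} lowers $13$ to $12$ and to $8$, respectively. With $5$ unknowns over $\Z$, even the transfer of \cite{Sun26a} would give Theorem~\ref{thm:main}, but that route still needs both packing theorems and both cases. We use neither of these stronger inputs.

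\subsection*{Structure of the paper}
Three known elementary lemmas are proved in \S~\ref{sec:prel}. The two lemmas on quadratic integers are in \S~\ref{sec:quad}. In \S~\ref{sec:transfer}, we write down $\Phi$ and deduce Theorems~\ref{thm:tuple}, \ref{thm:system} and~\ref{thm:main}.

\section{Relation combining and Pell polynomials}\label{sec:prel}
From now on, $K=\Q(\sqrt d)\subseteq\C$, where $d\neq1$ is a squarefree integer, and
\[
e=\begin{cases}d,&d>0,\\3,&d<0.\end{cases}
\]
Thus $e\geq2$, and $e$ is not a square in $\Z$.

\subsection{Nonvanishing and two squares}
The use of the next polynomial to express nonvanishing is due to Ding--Li \cite{DingLi26}, following an observation of Tung \cite{Tung85}.

\begin{lemma}\label{lem:D}
The polynomial $D(X)=(2X+1)(3X+1)$ has no zero in $\sO_K$. For every nonzero integer $s$, there is $c\in\Z$ with $s\mid D(c)$.
\end{lemma}
\begin{proof}
Neither $-1/2$ nor $-1/3$ is an algebraic integer. Write $s=2^ih$ with $h$ odd, and solve $3c\equiv-1\pmod{2^i}$ and $2c\equiv-1\pmod h$ simultaneously.
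\end{proof}

We use the relation-combining polynomial of Matiyasevich--Sun \cite[Lemma~3.1]{MS27}, a variant of one of Matiyasevich--Robinson \cite{MR75}:
\[
F(A,B,S,T,J)=\bigl((SJ-T)^2+S^2(A-B)\bigr)^2-4AS^2(SJ-T)^2.
\]

\begin{lemma}\label{lem:F}
Let $a,b,s,t\in K$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $a,b$ are squares in $\Z$, $s\neq0$ and $t/s\in\Z$, then $F(a,b,s,t,j)=0$ for some $j\in\Z$.
\item If $a\neq b$, $t\neq0$ and $F(a,b,s,t,j)=0$ for some $j\in K$, then $s\neq0$ and $a,b$ are squares in $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $F(a,b,0,t,j)=t^4$, we have $s\neq0$ in both parts. With $w=j-t/s$, the equation $F=0$ becomes
\[
(w^2+a-b)^2=4aw^2.
\]
In (1), it is satisfied by $w=\sqrt a+\sqrt b$. In (2), we have $w\neq0$ because $a\neq b$. Then $\alpha=(w^2+a-b)/(2w)$ satisfies $\alpha^2=a$ and $(w-\alpha)^2=b$.
\end{proof}

\subsection{Pell polynomials}
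Call $y\in\Z$ a \emph{Pell coordinate} if $1+ey^2$ is a square in $\Z$. For a positive odd integer $k=2h+1$, put
\[
C_k(Y)=\sum_{i=0}^{h}\binom{k}{2i+1}(eY^2)^i(1+eY^2)^{h-i}\in\Z[Y].
\]
The following facts are classical; compare \cite[Lemmas~3.4 and~3.5]{Sun26a}.

\begin{lemma}\label{lem:pell}
\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Every nonzero integer $g$ divides a nonzero Pell coordinate.
\item If $y$ is a nonzero Pell coordinate and $k>0$ is odd, then $yC_k(y)$ is a Pell coordinate, and
\[
C_k(y)\equiv k\pmod{y^2},\qquad C_k(y)\geq y^{k-1}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1). As $eg^2$ is a positive nonsquare, Pell's equation $x^2-eg^2u^2=1$ has an integer solution with $u\neq0$, by Lagrange's theorem. Take $gu$.

(2). Let $x^2-ey^2=1$ with $x\in\Z$. By the binomial theorem,
\[
(x\pm y\sqrt e)^k=x_k\pm yC_k(y)\sqrt e
\]
for some $x_k\in\Z$. Multiplying these two equalities gives $x_k^2-e(yC_k(y))^2=1$. Also, $C_k$ is a polynomial in $Y^2$ with nonnegative integer coefficients, constant term $k$, and degree $k-1$ in $Y$. This gives the congruence and the inequality.
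\end{proof}

\section{Integrality in quadratic fields}\label{sec:quad}
Write $z\mapsto z'$ for the nontrivial automorphism of $K$. For $z\in\sO_K$,
\begin{equation}\label{eq:eigen}
z'=z\ \Longrightarrow\ z\in\Z,\qquad\qquad z'=-z\ \Longrightarrow\ z\in\Z\sqrt d.
\end{equation}
Indeed, in the second case $z=b\sqrt d$ with $b\in\Q$ and $db^2\in\Z$, and $d$ is squarefree.

\subsection{Pell rigidity}
For $d<0$, the next lemma is due to Sun \cite[Lemma~2.4]{Sun26a}, who proves it by a case analysis in coordinates. For $d>0$, it sharpens the lemma of Denef used in \cite{Sun26a,Zhang26}, whose conclusion is only that $y^2$ is an integer.

\begin{lemma}[Rigidity]\label{lem:rigid}
If $y\in\sO_K$ and $1+ey^2$ is a square in $K$, then $y$ is a Pell coordinate. In particular, $y\in\Z$.
\end{lemma}
\begin{proof}
Write $x^2-ey^2=1$ with $x\in K$. Then $x\in\sO_K$. By \eqref{eq:eigen}, there are $p,b\in\Z$ with
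\[
xx'-eyy'=p,\qquad x'y-xy'=b\sqrt d.
\]
Brahmagupta's identity gives
\[
p^2-edb^2=(x^2-ey^2)(x'^2-ey'^2)=1.
\]
This reads $(p-db)(p+db)=1$ if $d>0$, and $p^2+3|d|b^2=1$ if $d<0$. Either way, $b=0$ and $p=\pm1$. Using $x'y=xy'$, we get
\[
px=x'(x^2-ey^2)=x',\qquad py=y'(x^2-ey^2)=y'.
\]
If $p=-1$, then $x=r\sqrt d$ and $y=s\sqrt d$ with $r,s\in\Z$, so $d(r^2-es^2)=1$. This forces $d=-1$ and $r^2-3s^2=-1$, which is impossible modulo $3$. Hence $p=1$ and $x,y\in\Z$.
\end{proof}

\subsection{Comparison of digits}
Absolute values below are taken in $\C$.

\begin{lemma}[Digits]\label{lem:digits}
Let $a_1,\ldots,a_n,v\in\sO_K$, and let $y,m$ be nonzero integers with $|m|\geq y^{2n+2}$. Suppose that each $2(4a_i^2-1)$ divides $y$ in $\sO_K$, and that
\begin{equation}\label{eq:digits}
a_1y^2+a_2y^4+\cdots+a_ny^{2n}+mv\in\Q.
\end{equation}
Then $a_1,\ldots,a_n\in\Z$.
\end{lemma}
\begin{proof}
Let $a$ be one of the $a_i$ or $a_i'$, so that $2(4a^2-1)\mid y$. In particular, $y^2\geq4$. The numbers $2a'\pm1$ differ by $2$, so $|2a'+\varepsilon|\geq1$ for some $\varepsilon\in\{\pm1\}$. The norm of $2(2a+\varepsilon)$ divides $y^2$ in $\Z$, whence
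\[
4|2a+\varepsilon|\leq4|2a+\varepsilon|\,|2a'+\varepsilon|\leq y^2.
\]
Thus $|a|\leq(y^2+4)/8\leq y^2/4$.

By \eqref{eq:eigen}, we may write $a_i-a_i'=b_i\sqrt d$ and $v-v'=b\sqrt d$ with $b_i,b\in\Z$. The bound just proved gives $|b_i|<y^2$. Subtracting from \eqref{eq:digits} its conjugate, we find
\[
b_1y^2+b_2y^4+\cdots+b_ny^{2n}=-mb.
\]
The left side has absolute value less than $y^{2n+2}\leq|m|$, so $b=0$. The first nonzero $b_i$, if there were one, would then be divisible by $y^2$, contrary to $|b_i|<y^2$. Hence $a_i=a_i'$ for all $i$.
\end{proof}

\section{Transfer and undecidability}\label{sec:transfer}

\subsection{The defining polynomial}
\begin{proof}[Proof of Theorem~\ref{thm:tuple}]
Define integer polynomials
\begin{align*}
Y&=2UR(\bX)\prod_{i=1}^n(4X_i^2-1),\\
M&=YC_{2n+3}(Y),\\
L&=1+X_1Y^2+X_2Y^4+\cdots+X_nY^{2n}+MV,\\
\Phi&=F\bigl(e^2(1+eY^2),\ 1+eM^2L^2,\ Y,\ D(V),\ J\bigr).
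\end{align*}
We write $y,m,l$ for the values of $Y,M,L$ at $(\bX,U,V)=(\ba,u,v)$.

\smallskip

Suppose that $\Phi(\ba,u,v,j)=0$ with all entries in $\sO_K$. The first two arguments of $F$ are distinct, being $0$ and $1$ modulo $e\sO_K$, and $D(v)\neq0$. By Lemma~\ref{lem:F}(2), $y\neq0$ and both $1+ey^2$ and $1+e(ml)^2$ are squares in $K$. In particular, $R(\ba)\neq0$. By Lemma~\ref{lem:rigid}, $y$ and $ml$ are Pell coordinates. By Lemma~\ref{lem:pell}(2), $m$ is an integer with $|m|\geq y^{2n+2}$. Hence $l\in\Q$, and Lemma~\ref{lem:digits} gives $\ba\in\Z^n$.

\smallskip

Conversely, let $\ba\in\Z^n$ with $R(\ba)\neq0$. By Lemma~\ref{lem:pell}(1), we can choose $u\in\Z$ so that $y$ is a nonzero Pell coordinate. Then $m$ is one too, by Lemma~\ref{lem:pell}(2), and both are even. By Lemma~\ref{lem:D}, choose $c\in\Z$ with $y\mid D(c)$. Put $t=1+\sum_{i=1}^na_iy^{2i}$, and take any positive integer
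\[
k\equiv t+mc\pmod{m^2}.
\]
As $t$ is odd and $m$ is even, $k$ is odd. Lemma~\ref{lem:pell}(2), applied to $m$, gives $C_k(m)\equiv k\pmod{m^2}$. Therefore
\[
C_k(m)=t+mv\quad\text{for some integer }v\equiv c\pmod m.
\]
For this $v$, the number $ml=mC_k(m)$ is a Pell coordinate. Also $y\mid D(v)$, because $y\mid m$. Lemma~\ref{lem:F}(1) now provides $j\in\Z$ with $\Phi(\ba,u,v,j)=0$.

\smallskip

For the degree, put $\eta=2n+1+\deg R$. Then $Y,M,L$ have degrees at most $\eta$, $(2n+3)\eta$ and $(2n+3)\eta+1$. The largest contribution to $\Phi$ comes from $(YML)^4$, whose degree is at most $(16n+28)\eta+4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:system}]
Let $\kappa=3$ if $d=2$, and $\kappa=2$ otherwise. Then $\kappa$ is not a square in $K$, so $\alpha^2-\kappa\beta^2=0$ with $\alpha,\beta\in K$ holds only for $\alpha=\beta=0$. Let $H_0$ be the polynomial $\Phi$ of Theorem~\ref{thm:tuple} for the tuple $(\bX,\bZ)$ and $R=R_1\cdots R_t$, and put
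\[
H_i=P_i^2-\kappa H_{i-1}^2\qquad(1\leq i\leq s).
\]
The zeros of $H=H_s$ over $\sO_K$ are the common zeros of $\Phi,P_1,\ldots,P_s$, so Theorem~\ref{thm:tuple} gives the equivalence.
\end{proof}

\subsection{Undecidability in bounded degree}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose once and for all a set $\sA\subseteq\Z_{\geq0}$ that is recursively enumerable but not recursive. Take $Q_\sA$ from Theorem~\ref{thm:Sun}, and set
\[
D_0=2\max\{\deg Q_\sA,\ 4140\}.
\]
Given $K$, let $\kappa$ be as above, and let $\Phi$ be the polynomial of Theorem~\ref{thm:tuple} for $\bZ=(Z_1,\ldots,Z_{10})$ and $R=Z_{10}$. Its degree is at most $188\cdot22+4=4140$. For an integer $a\geq0$, the polynomial
\[
P_a(\bZ,U,V,J)=Q_\sA(a,\bZ)^2-\kappa\,\Phi(\bZ,U,V,J)^2
\]
has integer coefficients, $13$ unknowns and degree at most $D_0$, and it is computable from $a$. It has a zero in $\sO_K^{13}$ exactly when $Q_\sA(a,\bz)=0$ for some $\bz\in\Z^{10}$ with $z_{10}\neq0$, that is, exactly when $a\in\sA$. An algorithm as in the theorem would therefore decide $\sA$.
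\end{proof}

\begin{remark}
The witnesses $u,v,j$ constructed above are rational integers. Hence Theorems~\ref{thm:main}--\ref{thm:system} hold, with the same polynomials, for every order of $K$ in place of $\sO_K$.
\end{remark}

\subsection*{AI Disclosure}
This note was written by an AI model. It has not been refereed or formally verified.

\begin{thebibliography}{ABHS26}

\bibitem[ABHS26]{ABHS26}
Levent Alp\"oge, Manjul Bhargava, Wei Ho, and Ari Shnidman.
\newblock Rank stability in quadratic extensions and Hilbert's tenth problem for the ring of integers of a number field.
\newblock {\em Invent. Math.}, 243(3):1129--1139, 2026.

\bibitem[Den75]{Denef75}
Jan Denef.
\newblock Hilbert's tenth problem for quadratic rings.
\newblock {\em Proc. Amer. Math. Soc.}, 48:214--220, 1975.

\bibitem[DL78]{DenefLipshitz78}
Jan Denef and Leonard Lipshitz.
\newblock Diophantine sets over some rings of algebraic integers.
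\newblock {\em J. London Math. Soc. (2)}, 18:385--391, 1978.

\bibitem[DL26]{DingLi26}
Yuchen Ding and Junfeng Li.
\newblock An AI proof of $18$-variable undecidability for Diophantine equations over $\Z[i]$.
\newblock arXiv:2606.12776, 2026.

\bibitem[KP26]{KP26}
Peter Koymans and Carlo Pagano.
\newblock Hilbert's tenth problem via additive combinatorics.
\newblock {\em J. Amer. Math. Soc.}, published online, 2026.

\bibitem[MR75]{MR75}
Yuri Matiyasevich and Julia Robinson.
\newblock Reduction of an arbitrary Diophantine equation to one in $13$ unknowns.
\newblock {\em Acta Arith.}, 27:521--553, 1975.

\bibitem[MS27]{MS27}
Yuri Matiyasevich and Zhi-Wei Sun.
\newblock Undecidability on Diophantine equations over $\Z[i]$ with $20$ unknowns.
\newblock {\em J. Number Theory}, 290:210--219, 2027.

\bibitem[Sun21]{Sun21}
Zhi-Wei Sun.
\newblock Further results on Hilbert's tenth problem.
\newblock {\em Sci. China Math.}, 64(2):281--306, 2021.

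\bibitem[Sun26a]{Sun26a}
Zhi-Wei Sun.
\newblock On Diophantine equations over the integer rings of quadratic fields.
\newblock arXiv:2608.03992, 2026.

\bibitem[Sun26b]{Sun26b}
Zhi-Wei Sun.
\newblock On Hilbert's tenth problem over the integers with few unknowns.
\newblock arXiv:2609.01594, 2026.

\bibitem[Sun26c]{Sun26c}
Zhi-Wei Sun.
\newblock $27$ unknowns for Hilbert's tenth problem over the rationals.
\newblock arXiv:2610.20691 (the version with this title), 2026.

\bibitem[Tun85]{Tung85}
Shih Ping Tung.
\newblock On weak number theories.
\newblock {\em Japan. J. Math. (N.S.)}, 11:203--232, 1985.

\bibitem[Zha26]{Zhang26}
Geng-Rui Zhang.
\newblock $13$ unknowns over quadratic integer rings and Lucas congruences.
\newblock arXiv:2608.30389, 2026.

\end{thebibliography}
\end{document}
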